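# On the maximum of nonlinear SPDEs with Hölder coefficients: density, uniqueness and location

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stochastic heat, Burgers and Cahn–Hilliard equations driven by multiplicative space-time white noise $\sigma(u)\dot W$, where $\sigma$ is nondegenerate and Hölder continuous of an arbitrary positive order. For bounded coefficients and every weak solution, we prove that the maximum over a compact set has a bounded density with Gaussian tails and is attained at exactly one point. The maximum and its location have a joint density over the interior of the set. We also extend the Dalang–Pu bound for small rectangles at the initial time to the nonlinear equation. The qualitative results hold for unbounded and degenerate coefficients, away from the zeros of $\sigma$. The proofs replace Malliavin calculus by a multiscale Girsanov coupling, which turns the solution into a Gaussian field near its highest values.

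## 1. Introduction

This paper concerns the largest value of a solution to

$$
\partial_t u=\mathcal Lu+b(u)+\mathcal Df(u)+\sigma(u)\dot W,\qquad (t,x)\in[0,T]\times D, \tag{1.1}
$$

and the point at which that value is reached. Here $\dot W$ is space-time white noise, and the initial condition $u_0$ is deterministic, bounded and continuous. We treat four *Regimes* together.

1. $D=[0,1]$, $\mathcal L=\partial_x^2$ and $\mathcal D=\partial_x$, with Dirichlet conditions and $u_0(0)=u_0(1)=0$.
2. The same operators, with Neumann conditions.
3. $D=[0,1]^d$ with $d\le3$, $\mathcal L=-\Delta^2+\rho\Delta$ with $\rho\ge0$, and $\mathcal D=\Delta$, with Neumann conditions on $u$ and $\Delta u$.
4. Either pair of operators, in the same dimensions, on $D=\mathbb R^d$.

Let $G$ be the corresponding Green's function. A *solution* is a continuous adapted field, on any filtered probability space carrying a white noise, such that

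$$
\begin{aligned}
u(t,x)={}&\int_DG_t(x,y)u_0(y)\,dy+\int_0^t\!\!\int_DG_{t-s}(x,y)\sigma(u(s,y))\,W(ds,dy)\\
&+\int_0^t\!\!\int_D\big[G_{t-s}(x,y)b(u(s,y))+\mathcal D_y^*G_{t-s}(x,y)f(u(s,y))\big]\,dy\,ds .
\end{aligned}\tag{1.2}
$$

We do not assume that $u$ is unique in any sense, or that it is a function of $W$.

### 1.1. Main results and assumptions

Call a nonempty compact set $K\subset(0,T]\times D$ *admissible*, with the additional requirement in Regime 1 that it avoids $x=0$ and $x=1$. Write $M_K=\max_Ku$.

**Assumption 1.1.** The functions $b$ and $f$ are bounded and Borel. The function $\sigma$ is bounded, bounded away from zero, and Hölder continuous of some order $\gamma\in(0,1]$.

**Theorem 1.2.** *Suppose that Assumption 1.1 holds and that $K_0$ is admissible. There are $C,c>0$ such that, for every solution and every nonempty compact $K\subset K_0$:*

*(a) $M_K$ has a density $p_K$ satisfying $p_K(a)\le Ce^{-ca^2}$ for $a\in\mathbb R$;*

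*(b) almost surely, $u$ attains its maximum over $K$ at a single point $\zeta_K$.*

**Theorem 1.3.** *Suppose that Assumption 1.1 holds, that $K$ is admissible, and that $S$ is a compact subset of the interior of $K$ in $\mathbb R^{1+d}$. On $S\times\mathbb R$, the law of $(\zeta_K,M_K)$ has a Lebesgue density bounded by $C_Se^{-ca^2}$.*

The estimate behind Theorem 1.2 is stable under rescaling. This gives the nonlinear form of [6, Theorem 1.5].

**Corollary 1.4.** *Suppose that Assumption 1.1 holds in Regime 1 or 2, with $u_0=0$. Fix a compact interval $I\subset(0,1)$. Let $K=[0,\delta_1]\times[y_0,y_0+\delta_2]$, where $[y_0,y_0+\delta_2]\subset I$ and $\delta:=\delta_1^{1/2}+\delta_2\in(0,1\wedge\sqrt T]$. Then $M_K$ has a density on $(\sqrt\delta,\infty)$, and there*

$$
p_K(a)\le \frac{C}{\sqrt\delta}\exp\Big(-\frac{ca^2}{\delta}\Big),
$$

*with $C,c$ independent of $\delta_1,\delta_2,y_0$.*

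For the qualitative conclusions, only the behavior of $\sigma$ near the value of the maximum matters.

**Theorem 1.5.** *Let $b,f,\sigma$ be Borel and locally bounded, and let $u$ be an almost surely bounded solution. Let $O$ be the open set of points having a neighborhood on which $\sigma$ is Hölder continuous and does not vanish. For every admissible $K$:*

*(a) the law of $M_K$ is absolutely continuous on $O$;*

*(b) the maximizer $\zeta_K$ is almost surely unique on $\{M_K\in O\}$;*

*(c) the law of $(\zeta_K,M_K)$ is absolutely continuous on $\operatorname{int}K\times O$.*

*In Regimes 1–3, where boundedness of $u$ is automatic, the same holds for $K=[0,T]\times D$ with $O\cap(\max u_0,\infty)$ in place of $O$.*

Theorem 1.5 applies to continuous solutions of the Cahn–Hilliard equation with cubic nonlinearity in dimensions up to three [4], and of the stochastic Burgers equation. It also covers $\sigma(u)=u$, the Wright–Fisher coefficient, and $\sigma(u)=|u|^\gamma$, which includes the density of super-Brownian motion.

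### 1.2. Literature review and proof technique

For the linear heat equation, Dalang and Pu [6] proved that certain suprema have smooth densities with Gaussian upper bounds. Dalang, Nualart and Pu [5] bounded the joint density of a value of the nonlinear solution and a supremum of the *linear* one.

Our starting point is the work of Karali, Stavrianidi, Tzirakis and Zoubouloglou [12]. They proved that $M_K$ is Malliavin differentiable and has a density when $d=1$, $f=0$, the coefficients $b,\sigma$ are Lipschitz, and $\sigma$ is bounded and elliptic. They point to two unresolved problems: uniqueness of the maximizer, and density estimates of Dalang–Pu type. Theorem 1.2 and Corollary 1.4 answer these with much less regularity. Theorem 1.5 contains their absolute continuity result for admissible sets. On the full domain it leaves a possible atom at $\max u_0$, which they exclude under their conditions on $u_0$.

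With Hölder coefficients the Malliavin approach is unavailable, and pathwise uniqueness can fail, as it does for $\sigma(u)=|u|^\gamma$ with $\gamma<3/4$ [15]. Weak uniqueness for nondegenerate coefficients is studied in [10, 11]; we do not use it. Densities at *fixed* points were obtained for such rough coefficients in [8, 2], by freezing the coefficient shortly before a deterministic time. For the location of a maximum, densities are known under stationarity of the process or of its increments [16, 1]. We know of no earlier version of Theorem 1.3 for multiplicative noise, even with smooth coefficients.

The proof has three steps. Fix a level $a$, and let $Z$ solve the linear equation with noise $\sigma(a)\dot W$. No change of drift can turn all of $u$ into $Z$, since their noise intensities differ.

1. When $M_K$ is close to $a$, only a small power of $1/\ell$ of the cells of size $\ell$ contain values close to $a$ (Lemma 4.3).
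2. On these cells $\sigma(u)$ is close to $\sigma(a)$. The part of $u-Z$ at scale $\ell$ can therefore be produced there by an adapted drift whose energy is a positive power of $\ell$. On the other cells that part is too small to affect the maximum, and we discard it. The total energy is finite (Proposition 4.4).
3. Girsanov's theorem and Hölder's inequality alone would lose a power of $h$ in the estimate of $\mathbb P(|M_K-a|\le h)$. We avoid the loss by changing measure only on a thin time slab. Irregular behavior at a much larger scale stays unlikely however one conditions on that slab (Proposition 4.5).

Several ingredients have precedents. Local linearization appears in [7, 5], and the dyadic decomposition of the kernel is as in [9]. Girsanov couplings for Hölder coefficients were developed in [14, 10]. A different multiscale coupling with a Gaussian field is used to study maxima in [3]. Uniqueness of Gaussian maximizers is classical [13], and Lemma 3.3 adapts the translation idea of [16].

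We do not prove smoothness of the densities, lower bounds for them, or the bounds of [6] for increments started at a positive time.

### 1.3. Notation

Let $m\in\{2,4\}$ be the order of $\mathcal L$, and set

$$
H=\frac{m-d}{2}\in\Big[\frac12,\frac32\Big],\qquad \mathcal P=\partial_t-\mathcal L .
$$

Note that $m+d\le7$. For $z=(t,x)$, let $\|z\|=|t|^{1/m}\vee|x|$, where $|x|$ is the maximum norm. Closed balls for this distance are denoted by $B(z,r)$. In the order $|\alpha|$ of a derivative $\partial^\alpha$, each time derivative counts $m$ times.

For a dyadic number $\ell=2^{-j}\le1$, an *$\ell$-cell* is a closed box of the grid $\ell^m\mathbb Z\times\ell\mathbb Z^d$. The union of a cell $c$ and its neighbors is $c^+$. We fix smooth functions $0\le\chi_c\le1$, equal to $1$ on $c$ and supported in the interior of $c^+$, with $|\partial^\alpha\chi_c|\le C_\alpha\ell^{-|\alpha|}$.

Rectangles have sides parallel to the axes. The symbol $*$ is space-time convolution, and $\|\cdot\|_2$ is the space-time $L^2$ norm. We write $O(\ell^\infty)$ for a quantity bounded by $C_q\ell^q$ for every $q$.

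### 1.4. Organization of the paper

Section 2 sets up the problem at a fixed level. Section 3 contains three Gaussian lemmas. The coupling is constructed in Section 4, and the main results are deduced in Section 5.

## 2. Preliminaries

### 2.1. The equation at a fixed level

Through Section 5.1 we work in the following setting, which is stable under stopping and rescaling. The domain $D$ may be any cube of side at least $1$, or $\mathbb R^d$.

**Assumption 2.1.** The field $u$ satisfies (1.2) with $b(u),f(u),\sigma(u)$ replaced by predictable fields $\beta_0,\beta_1,\varsigma$. These fields and $u_0$ are bounded by $\Lambda\ge1$. For some real numbers $a$ and $\bar\sigma$,

$$
\Lambda^{-1}\le|\bar\sigma|\le\Lambda,\qquad |\varsigma-\bar\sigma|\le\Lambda|u-a|^\gamma . \tag{2.1}
$$

We first assume that, after a translation in space,

$$
K\subset\mathcal K:=[\Lambda^{-1},T]\times[-r_0,r_0]^d,
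$$

where $r_0\le\Lambda$ and the cube $[-r_0,r_0]^d$ lies in $D$ at distance at least $\Lambda^{-1}$ from $\partial D$. Sets touching a Neumann boundary are treated in Section 4.5. Unless stated otherwise, constants depend only on $T,\rho,\gamma,\Lambda$. In particular they do not depend on $a$, $K$ or the side of $D$. We write $M=M_K$.

For $t>T$, put $\beta_0=\beta_1=0$ and $\varsigma=\bar\sigma$. We may then take $T$ to be an integer. By adding independent noise, extend $W$ to a white noise on $\mathbb R_+\times\mathbb R^d$.

Fix a dyadic $\ell_0\le1/2$ such that the closed $20\ell_0$-neighborhood $\mathcal O$ of $\mathcal K$ lies in $[(2\Lambda)^{-1},T+1]\times D$. Let $\mathcal O'$ be the closed $10\ell_0$-neighborhood. A *scale* is a dyadic number $\ell\le\ell_0$.

### 2.2. Green's function estimates

Let $p$ be the fundamental solution of $\mathcal P$ on $\mathbb R^d$, extended by zero to $t\le0$. Its Fourier representation shows that the functions $t^{d/m}p(t,t^{1/m}\cdot)$ form a bounded set in the Schwartz space when $t$ is bounded. Hence, on bounded time intervals,

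$$
|\partial^\alpha p(t,x)|\le C_{\alpha,q}\,t^{-(d+|\alpha|)/m}(1+t^{-1/m}|x|)^{-q}.
$$

A dyadic partition of unity around the origin, even in each space variable, gives

$$
p=p_\infty+\sum_{\ell\le\ell_0}p_\ell,\qquad \operatorname{supp}p_\ell\subset B(0,\ell),\qquad |\partial^\alpha p_\ell|\le C_\alpha\ell^{-d-|\alpha|}. \tag{2.2}
$$

All terms are smooth and vanish for $t\le0$. The function $p_\infty$ and its derivatives decay rapidly in $x$.

By the method of images (see [12, Section 2.3]),

$$
u=u^0+p*\beta_0+\mathcal Dp*\beta_1+p*\Xi .
$$

Here $u_0,\beta_0,\beta_1$ and $\Xi=\varsigma\dot W$ have been extended from $D$ by reflections with the appropriate signs, and $u^0$ is the free evolution of $u_0$. Set

$$
Z=\bar\sigma\,p*\dot W,\qquad \Theta=\Xi-\bar\sigma\dot W,\qquad v_\ell=p_\ell*\Theta+p_\ell*\beta_0+\mathcal Dp_\ell*\beta_1 .
$$

Define $v_\infty$ in the same way, adding $u^0$. These fields are adapted, the $v_\ell$ and $v_\infty$ are smooth for $t>0$, and

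$$
u=Z+v_\infty+\sum_{\ell\le\ell_0}v_\ell . \tag{2.3}
$$

For a smooth $\phi$ and an $\ell$-cell $c$, one integration by parts in each variable gives the pathwise bound

$$
\Big|\int_c\phi\,d\Xi\Big|\le C\sup_{R\subset c}|\Xi(R)|\max_{\alpha\in\{0,1\}^{1+d}}\ell^{|\alpha|}\sup_c|\partial^\alpha\phi|, \tag{2.4}
$$

where $R$ ranges over rectangles. The same holds for $W$ and $\Theta$, and for the restrictions of these noises to a time interval.

Since $\varsigma$ is bounded, the stochastic convolution has sub-Gaussian increments. Chaining gives the standard estimate

$$
\mathbb P\Big(\sup_{|x|\le r_0}|u(s,x)|\ge y\Big)\le Ce^{-cy^2},\qquad s\le T+1,\ y\ge0. \tag{2.5}
$$

### 2.3. Conditioning on a time slab

Let $J=(s,s']$. A probability $\widetilde{\mathbb P}$ is a *$J$-tilt* if it has an $\mathcal F_{s'}$-measurable density $\Phi$ with respect to $\mathbb P$, and $\mathbb E[\Phi\mid\mathcal F_s]=1$. We allow $J=\emptyset$ and $\widetilde{\mathbb P}=\mathbb P$.

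**Lemma 2.2.** *Under a $J$-tilt, the noise $1_{J^c}\dot W$ keeps its law. A continuous local martingale that is constant on $J$ remains a local martingale, with the same bracket. If $\Sigma$ is predictable with $|\Sigma|\le\kappa$, and $c$ is an $\ell$-cell, then*

$$
\widetilde{\mathbb E}\sup_{R\subset c}\Big|\int_R1_{J^c}\Sigma\,dW\Big|^q\le C_q(\kappa\ell^{H+d})^q ,\qquad q\ge1. \tag{2.6}
$$

*The same bound holds for $1_{J^c}\Xi$, with $\kappa=\Lambda$. The constants do not depend on the tilt.*

*Proof.* The noise after $s'$ is independent of $\mathcal F_{s'}$, and the two measures agree on $\mathcal F_s$. This proves the first assertion.

The density process equals $1$ before $s$ and is constant after $s'$. Its product with a local martingale that is constant on $J$ is therefore a local martingale, which proves the second assertion.

Thus the Burkholder–Davis–Gundy inequality applies under $\widetilde{\mathbb P}$. Rescale $c$, whose volume is $\ell^{2(H+d)}$, to the unit cube, and apply Kolmogorov's criterion to the corners of $R$. This gives (2.6). For $\Xi$, a cell splits into at most $2^d$ reflected pieces. ∎

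## 3. Auxiliary lemmas

This section concerns only the Gaussian field $Z$. We use the identity $p*\mathcal P\varphi=\varphi$ for $\varphi\in C_c^\infty(\{t>0\})$.

### 3.1. The value of a Gaussian maximum

**Lemma 3.1.** *Let $\varphi_1,\dots,\varphi_j\in C_c^\infty(\{t>0\})$ be nonzero, with disjoint supports. Then $Z=\sum_i\xi_i\varphi_i+Z'$, where $\xi_1,\dots,\xi_j,Z'$ are independent and $\xi_i$ has a density bounded by $C\|\mathcal P\varphi_i\|_2$.*

*Proof.* Take $\xi_i=\bar\sigma W(\mathcal P\varphi_i)/\|\mathcal P\varphi_i\|_2^2$. These Gaussian variables are independent, and $\operatorname{Cov}(Z(z),\xi_i)=\varphi_i(z)\operatorname{Var}\xi_i$. ∎

Let $g$ be deterministic and continuous. If $\varphi_i=1$ on a compact set $K_i$, then $\max_{K_i}(g+Z)=\xi_i+\max_{K_i}(g+Z')$. These maxima therefore have a joint density bounded by $\prod_iC\|\mathcal P\varphi_i\|_2$, *whatever $g$ is*. Separating points by rational boxes, we see that $g+Z$ almost surely has a unique maximizer on any given compact subset of $\{t>0\}$.

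### 3.2. The number of near-maximizers

**Lemma 3.2.** *Let $K'\subset\mathcal K$ be compact, let $g$ be deterministic and continuous, and put $X=g+Z$. For a scale $\ell$, let $N$ be the number of $\ell$-cells that meet*

$$
\{z\in K':X(z)\ge\max_{K'}X-10\ell^H\}.
$$

*For every $\varepsilon>0$, we have $\mathbb P(N>\ell^{-\varepsilon})=O(\ell^\infty)$, uniformly in $K'$ and $g$.*

*Proof.* Fix an integer $q\ge1$ and put $q'=3^{d+1}q$. Rank the cells meeting $K'$ by the maximum of a function over $c\cap K'$. Call a cell *leading* if at most $q'$ cells have a maximum at least as large as its own. At most $q'$ cells are leading.

Let $\varphi_c=11\ell^H\chi_c$ and $\xi_c=W(\mathcal P\varphi_c)/\bar\sigma$. Since $H-m=-(m+d)/2$, we have $\operatorname{Var}\xi_c\le C$.

Suppose that $c_1,\dots,c_q$ are all counted by $N$. Then $X+\sum_i\varphi_{c_i}$ exceeds $\max_{K'}X$ somewhere in each $c_i\cap K'$. It equals $X$ on cells not contained in $\bigcup_ic_i^+$. Hence every $c_i$ is leading for the shifted field. By the Cameron–Martin formula,

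$$
\mathbb P(c_1,\dots,c_q\text{ are counted})\le\mathbb E\Big[e^{\xi_{c_1}+\dots+\xi_{c_q}}\,1\{c_1,\dots,c_q\text{ are leading for }X\}\Big].
$$

Sum over all $q$-tuples. Since there are at most $C\ell^{-7}$ cells,

$$
\mathbb EN^q\le(q')^q\,\mathbb E\max_ce^{q\xi_c}\le(q')^q\Big(\sum_c\mathbb Ee^{7q\xi_c}\Big)^{1/7}\le C_q\ell^{-1}.
$$

As $q$ is arbitrary, Markov's inequality finishes the proof. ∎

### 3.3. The location of a Gaussian maximum

**Lemma 3.3.** *Let $0<\delta\le1$, $z_0=(\delta^m,x_0)$ and $Q_r=B(z_0,r)$. Let $g$ be deterministic, with $A:=1+\|g\|_{C^{10}(Q_{3\delta/4})}<\infty$. For $r\le\delta/8$, the maximizer of $X=g+Z$ over $Q_{\delta/2}$ lies in $Q_r$ with probability at most $C(A/\delta)^Cr^{m+d}$.*

*Proof.* Let $v=(\tau,y)\in V:=[0,\kappa]^{1+d}$, where $\kappa$ is small compared with $\delta^m$. Let $W^v$ be the noise after time $\tau$, translated by $-v$, and let $Z^v$ be the copy of $Z$ that it drives. Then

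$$
X(\cdot+v)=g+Z^v+e_v,\qquad e_v=g(\cdot+v)-g+\bar\sigma\,p*(1_{[0,\tau]}\dot W)(\cdot+v).
$$

The field $e_v$ is $\mathcal F_\tau$-measurable. The kernel bounds and Sobolev embedding give

$$
\mathbb E\|e_v\|_{C^8(Q_{5\delta/8})}\le CA\delta^{-C}\sqrt\kappa .
$$

Take a cutoff $\chi$ equal to $1$ on $Q_{\delta/2}$ and supported in $Q_{5\delta/8}$, and set $k_v=\bar\sigma^{-1}\mathcal P(\chi e_v)$. With $\kappa=c(\delta/A)^C$, the event $\{\|k_v\|_{C^4}\le1\}$ has probability at least $1/2$ for each $v$.

On this event, (2.4) gives $|W^v(k_v)|\le CS$. Here $S$ is the supremum of $|W(R)|$ over rectangles in the unit cells meeting $B(z_0,1)$. It does not depend on $v$ and has all exponential moments. Apply the Cameron–Martin formula conditionally on $\mathcal F_\tau$. For every Borel set $\mathcal C\subset C(Q_{\delta/2})$, it yields

$$
\mathbb P(X\in\mathcal C)\le2\,\mathbb E\big[e^{CS}1\{X(\cdot+v)\in\mathcal C\}\big]. \tag{3.1}
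$$

Let $\mathcal C$ consist of the functions whose maximum is attained in $Q_r$. We have $Q_r+v\subset Q_{\delta/4}\subset Q_{\delta/2}+v$. So if $X(\cdot+v)\in\mathcal C$, the unique maximizer of $X$ over $Q_{\delta/4}$ belongs to $Q_r+v$. The set of such $v$ has measure at most $|Q_r|$. Averaging (3.1) over $V$ gives $\mathbb P(X\in\mathcal C)\le C|Q_r|/|V|$. ∎

## 4. Comparison with the linear equation

Set

$$
\theta=\gamma/20,\qquad \varepsilon=\theta^2,\qquad \eta=H-2\varepsilon .
$$

For a scale $\ell$, let $\hat\ell$ be the least dyadic number that is at least $\ell^{1-\theta}$. Let $\mathcal W_\ell=\{w\in\ell^2\mathbb Z^d:|w|\le1/\ell\}$.

### 4.1. Good scales

A scale $\ell<\ell_0$ is *good* if the following three conditions hold.

**(G1)** For every $\ell$-cell $c\subset[0,T+1]\times\mathbb R^d$, with spatial center $x_c$, and every rectangle $R\subset c$,
$$|W(R)|+|\Xi(R)|\le\ell^{H+d-\varepsilon}(1+|x_c|).$$

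**(G2)** For every $\ell$-cell $c\subset\mathcal O$ and every rectangle $R\subset c$,
$$|\Theta(R)|\le\ell^{H+d-\varepsilon}\big(\ell+\sup_c|u-a|^\gamma\big).$$

**(G3)** For every $\hat\ell$-cell $c$ meeting $K$ and every $w\in\mathcal W_\ell$, at most $\ell^{-\varepsilon}$ cells of size $\ell$ contain a point of $K\cap c$ at which $Z+w\cdot x$ is within $6\ell^H$ of its maximum over $K\cap c$.

All other scales, including $\ell_0$, are *bad*.

**Lemma 4.1.** *(i) $\mathbb P(\ell\text{ is bad})=O(\ell^\infty)$. In particular, there is almost surely a smallest bad scale.*

*(ii) If $|J|\le\ell^{640m}$, then, uniformly over $J$-tilts,*
$$\widetilde{\mathbb P}(\ell\text{ is the smallest bad scale})=O(\ell^\infty).$$

*Proof.* (i) For (G1), use (2.6), Markov's inequality and a union bound. The weight $1+|x_c|$ makes the sum over cells converge. For (G3), use Lemma 3.2 and a union bound over polynomially many pairs $(c,w)$.

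For (G2) and dyadic $\kappa\in[\ell,1]$, put

$$
\Theta^\kappa=(\varsigma-\bar\sigma)\,1\{|u-a|^\gamma\wedge1\le\kappa\}\,\dot W .
$$

By (2.1), the integrand is bounded by $2\Lambda\kappa$. Given $c\subset\mathcal O$, take the least such $\kappa$ with $\kappa\ge\sup_c|u-a|^\gamma\wedge1$. By locality of stochastic integrals, $\Theta=\Theta^\kappa$ on $c$. Failure of (G2) thus implies

$$
\sup_{R\subset c}|\Theta^\kappa(R)|>\tfrac12\kappa\ell^{H+d-\varepsilon}
$$

for some $c$ and $\kappa$. Again (2.6) applies.

(ii) We may assume that $\ell$ is small. Suppose that (G1) holds at all scales below $\ell$, and put $\ell'=\ell^{640}$. If $R$ lies in a cell $c$, then $R_J=R\cap(J\times\mathbb R^d)$ splits into at most $C(\ell')^{-d}$ rectangles contained in $\ell'$-cells. Since $H-\varepsilon>1/4$,

$$
|W(R_J)|+|\Xi(R_J)|\le C(\ell')^{1/4}(1+|x_c|). \tag{4.1}
$$

Let $Z^J=\bar\sigma\,p*(1_J\dot W)$. By (2.4), the contribution of $p_r$ to $Z^J$ on $\mathcal K$ is at most $Cr^{-d}(\ell')^{1/4}$. It is also at most $Cr^{1/4}$ if $r<\ell$. The contribution of $p_\infty$ is at most $C(\ell')^{1/4}$. Splitting the sum at $r=(\ell')^{1/16}$ gives

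$$
\sup_{\mathcal K}|Z^J|\le C\ell^{10}\le\ell^H. \tag{4.2}
$$

If (G1) or (G2) fails at scale $\ell$, then by (4.1) it fails, with half the threshold, for the noises restricted to $J^c$. By Lemma 2.2, the proof of (i) bounds the $\widetilde{\mathbb P}$-probability of this event by $O(\ell^\infty)$.

If (G3) fails, then by (4.2) it fails for $Z-Z^J$ with margin $8\ell^H$. Call the latter event $F$. It depends only on $1_{J^c}\dot W$, so $\widetilde{\mathbb P}(F)=\mathbb P(F)$. On $F$, either (G1) fails at a scale below $\ell$, or (4.2) holds and (G3) fails for $Z$ with margin $10\ell^H$. Part (i) and Lemma 3.2 give $\mathbb P(F)=O(\ell^\infty)$. ∎

### 4.2. Pathwise estimates

Fix a scale $\lambda$, and let $\mathcal G_\lambda$ be the event that all scales below $\lambda$ are good. The letter $L$ denotes a quantity of the form $C\lambda^{-C}$, which may change between occurrences.

**Lemma 4.2.** *There is an integer $n_1\ge2$ such that, with $\ell_1=\lambda^{n_1}$, the following hold on $\mathcal G_\lambda$ for $|\alpha|\le m$.*

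*(i) On $\mathcal O'$, we have $|\partial^\alpha v_\ell|\le L\ell^{H-\varepsilon-|\alpha|}$, $|\partial^\alpha v_\infty|\le L$, and*

$$
|u(t,x)-u(t',x')|\le L\big(|t-t'|^{(H-\varepsilon)/m}+|x-x'|^{1/4}\big). \tag{4.3}
$$

*(ii) If $z_0\in K$, $r\le\ell_0$ and $|u(z_0)-a|\le5r^{1/4}$, then for every scale $\ell$,*

$$
|\partial^\alpha v_\ell|\le L\ell^{H-\varepsilon-|\alpha|}(r\vee\ell)^{\gamma/4}\quad\text{on }B(z_0,2r).
$$

*(iii) If $\ell\le\ell_1$ and $(t,x)\in K$, then*

$$
\sum_{\ell'\le\ell}|v_{\ell'}(t,x)|\le\ell^\eta,\qquad |u(t,x)-u(t-2\ell^m,x)|\le\ell^\eta .
$$

*(iv) Let $\ell\le\ell_1$, and let $c$ be an $\hat\ell$-cell containing a point $z_0\in K$ with $|u(z_0)-a|\le\ell^H$. There are $w_0\in\mathbb R$ and $w\in\mathcal W_\ell$ such that $|u-Z-w_0-w\cdot x|\le2\ell^H$ on $c$.*

*Proof.* Subdividing larger cells into $\lambda/2$-cells shows that (G1) and (G2) hold at every dyadic size up to $1$, with an extra factor $L$. By (2.2), the two drift terms contribute at most $C\ell^{m/2-|\alpha|}\le C\ell^{H+1/2-|\alpha|}$ to $\partial^\alpha v_\ell$. Thus (2.4) gives, for $z\in\mathcal O'$,

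$$
|\partial^\alpha v_\ell(z)|\le L\ell^{H-\varepsilon-|\alpha|}\min\Big\{1,\ \ell^{1/2}+\sup_{B(z,2\ell)}|u-a|^\gamma\Big\}. \tag{4.4}
$$

For $v_\infty$, sum (2.4) over unit cells and use the rapid decay of $p_\infty$. The derivative bounds in (i) hold in the same way for the pieces of $Z$. Hence the part of $u$ at scale $\ell$ has increments at most

$$
L\ell^{H-\varepsilon}\min\{1,\ |t-t'|\ell^{-m}+|x-x'|\ell^{-1}\}.
$$

Summing gives (4.3). Inserting (4.3) into (4.4) gives (ii). Both expressions in (iii) are at most $L\ell^{H-\varepsilon}$, so (iii) holds when $n_1$ is large.

For (iv), put $r=\hat\ell$, which is at most $\ell_0$ when $n_1$ is large. Replace $v_\infty+\sum_{\ell'>r}v_{\ell'}$ by its first-order spatial Taylor polynomial at $z_0$, and discard the other terms of $u-Z$. By (i), the slope is at most $Lr^{-3/4}$. By (ii), the error on $c$ is at most

$$
Lr^2+L\sum_{\ell'>r}(r/\ell')^2(\ell')^{H-\varepsilon+\gamma/4}+Lr^{\gamma/4}\sum_{\ell'\le r}(\ell')^{H-\varepsilon}\le Lr^{H+\gamma/5}.
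$$

We used $H+\gamma/4<2$. Since $r<2\ell^{1-\theta}$, the error is at most $L\ell^{H+\gamma/10}$. For large $n_1$, the error is at most $\ell^H$ and the slope is at most $1/\ell$. Rounding the slope to $\mathcal W_\ell$ costs at most $d\ell^2r\le\ell^H$. ∎

From now on, fix $0<h\le1$. Let $N(\ell)$ be the number of $\ell$-cells meeting $\{z\in K:u(z)\ge a-\ell^H\}$.

**Lemma 4.3.** *On $\mathcal G_\lambda\cap\{M\le a+h\}$, we have $N(\ell)\le L\ell^{-\theta}$ for every dyadic $\ell\le1$ with $\ell^H\ge h$.*

*Proof.* For $\ell>\ell_1$, the total number of cells meeting $K$ is at most $L$.

Let $\ell\le\ell_1$. Each cell counted by $N(\ell)$ lies in a cell $c$ counted by $N(\hat\ell)$, and Lemma 4.2(iv) applies to $c$. A point of $K\cap c$ with $u\ge a-\ell^H$ satisfies $u\ge M-2\ell^H$. At that point, $Z+w\cdot x$ is therefore within $6\ell^H$ of its maximum over $K\cap c$. By (G3),

$$
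N(\ell)\le\ell^{-\varepsilon}N(\hat\ell).
$$

Iterate until the size exceeds $\ell_1$. The $j$-th size is at least $\ell^{(1-\theta)^j}$, so the product of the factors is at most $\ell^{-\varepsilon/\theta}=\ell^{-\theta}$. ∎

### 4.3. The coupling

Let $\ell_*$ be the least dyadic number with $\ell_*^\eta\ge h$, and suppose that $\ell_*\le\ell_1$. For $\ell_*\le\ell\le\ell_1$, call an $\ell$-cell $c$ *marked* if

$$
u(t-2\ell^m,x)\ge a-4\ell^\eta\quad\text{for some }(t,x)\in K\cap c .
$$

This event is determined by the time at which $c^+$ begins. Hence

$$
\psi_\ell=1-\prod_{c\text{ marked}}(1-\chi_c)
$$

is adapted. It satisfies $|\partial^\alpha\psi_\ell|\le C_\alpha\ell^{-|\alpha|}$ and equals $1$ on the marked $\ell$-cells.

For $\ell>\ell_1$ and for $\ell=\infty$, let $\psi_\ell$ be a fixed smooth cutoff, equal to $1$ on $\mathcal K$ and supported in $\mathcal O'$. Define

$$
u^*=Z+\psi_\infty v_\infty+\sum_{\ell_*\le\ell\le\ell_0}\psi_\ell v_\ell,\qquad k=\bar\sigma^{-1}\mathcal P(u^*-Z).
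$$

These objects depend on the deterministic parameters $\lambda$ and $h$. The field $k$ is adapted, continuous and compactly supported, and

$$
u^*=\bar\sigma\,p*(\dot W+k). \tag{4.5}
$$

**Proposition 4.4.** *On $\mathcal G_\lambda\cap\{M\le a+h\}$, every $z\in K$ satisfies*

$$
|u(z)-u^*(z)|\le h\qquad\text{or}\qquad u(z)\vee u^*(z)<a-2h. \tag{4.6}
$$

*On the same event, for every interval $J\subset[0,T+1]$,*

$$
\|k1_J\|_2\le L|J|^{\gamma/80}, \tag{4.7}
$$

*with $L$ independent of $h$.*

*Proof.* Suppose that $z$ lies in an unmarked cell of size $\ell\in[\ell_*,\ell_1]$, and take the largest such $\ell$. All cutoffs at larger scales equal $1$ at $z$. Lemma 4.2(iii) gives $|u(z)-u^*(z)|\le\ell^\eta$ and $u(z)<a-3\ell^\eta$. This implies the second alternative in (4.6). If there is no such cell, then $|u(z)-u^*(z)|\le(\ell_*/2)^\eta<h$.

Let $k_\ell=\bar\sigma^{-1}\mathcal P(\psi_\ell v_\ell)$. The sum of the terms with $\ell>\ell_1$ or $\ell=\infty$ is uniformly bounded by $L$, so it satisfies (4.7).

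Now let $\ell_*\le\ell\le\ell_1$. A marked cell contains a point $z_0\in K$ with $|u(z_0)-a|\le5\ell^\eta$. Let $\ell'$ be the least dyadic number with $(\ell')^H\ge5\ell^\eta$. Then $\ell\le\ell'\le C\ell^{1-4\varepsilon}$. By Lemma 4.3, the number of marked cells is at most

$$
(\ell'/\ell)^7N(\ell')\le L\ell^{-28\varepsilon-\theta}.
$$

For a marked cell $c$, Lemma 4.2(ii) with $r=\ell$ gives $|k_\ell|\le L\ell^{H-m-\varepsilon+\gamma/4}$ on $c^+$. Since $2(H-m)=-(m+d)$ and $30\varepsilon+\theta\le\gamma/8$,

$$
\|k_\ell\|_2^2\le L\ell^{\gamma/2-30\varepsilon-\theta}\le L\ell^{\gamma/4},\qquad \|k_\ell\|_\infty\le L\ell^{-4}.
$$

Thus $\|k_\ell1_J\|_2\le L\min\{\ell^{\gamma/8},\ell^{-4}|J|^{1/2}\}$. Sum over $\ell$, splitting at $|J|^{1/10}$. ∎

### 4.4. The change of measure

Put $\nu=\gamma/160$ and $\mathcal N_t=\int_0^t\!\int k\,dW$. Call a scale $\ell$ *exceptional* for $k$ if some interval $I=[j\ell^m,(j+1)\ell^m]\subset[0,T+1]$ satisfies

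$$
\|k1_I\|_2\le\ell^{2\nu}\qquad\text{and}\qquad\operatorname{osc}_I\mathcal N>\ell^\nu .
$$

By the exponential martingale inequality, this has probability at most $C\ell^{-m}\exp(-c\ell^{-2\nu})$. Almost surely, only finitely many scales are exceptional.

Consider pairs of scales $\mu\le\lambda$ with $\lambda^{n_1}\ge\ell_*$, and use the fields $u^*,k$ associated with $\lambda$. Let $\mathcal A_{\lambda,\mu}$ be the event that

- $M\le a+h$;
- $\lambda$ is the smallest bad scale;
- $\mu$ is the smallest among $\lambda$ and the exceptional scales of $k$.

Since $\ell_*\le2h^{1/\eta}$, Lemma 4.1(i) gives

$$
\mathbb P\Big(\{M\le a+h\}\setminus\bigcup_{\lambda,\mu}\mathcal A_{\lambda,\mu}\Big)=O(h^\infty). \tag{4.8}
$$

By (4.3) and (4.7), if $n$ is a large enough constant, then on $\mathcal A_{\lambda,\mu}$,

$$
\|k\|_2\le\mu^{-n},\qquad |u(t,x)-u(t',x)|\le1\ \text{ on }\mathcal O'\text{ when }|t-t'|\le\mu^n. \tag{4.9}
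$$

For $s\ge0$, set

$$
g_s=\bar\sigma\,p*\big(1_{[0,s]}(\dot W+k)\big),\qquad Z^{(s)}=\bar\sigma\,p*(1_{(s,\infty)}\dot W).
$$

The field $g_s$ is $\mathcal F_s$-measurable, and $Z^{(s)}$ is a copy of $Z$ started at time $s$.

**Proposition 4.5.** *The following holds for a large enough constant $n$. Let $J=(s,s']\subset[0,T+1]$ with $|J|\le\mu^n$, and let $\Gamma\in\mathcal F_s$. Let $\mathcal C$ be a Borel set of continuous functions on a compact subset of $J\times\mathbb R^d$. For deterministic $g$, put $\pi(g)=\mathbb P(g+Z^{(s)}\in\mathcal C)$. Then, for every $q$,*

$$
\mathbb P\big(\mathcal A_{\lambda,\mu}\cap\Gamma\cap\{u^*\in\mathcal C\}\big)\le C_q\,\mu^q\,\big\|1_\Gamma\,\pi(g_s)\big\|_{L^2(\mathbb P)} . \tag{4.10}
$$

*Proof.* Write $\mathcal A=\mathcal A_{\lambda,\mu}$. Take $n\ge640m$ divisible by $m$, and let $\ell'=\mu^{n/m}$.

*Step 1: the drift on $J$ is small.* For large $n$, (4.7) shows that, on $\mathcal A$, every interval $I$ of length $(\ell')^m$ satisfies $\|k1_I\|_2\le L(\ell')^{4\nu}\le(\ell')^{2\nu}$. The scale $\ell'$ is not exceptional, and two grid intervals cover $J$. Increasing $n$, we obtain

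$$
\|k1_J\|_2\le1,\qquad\operatorname{osc}_J\mathcal N\le2(\ell')^\nu\le\tfrac12\mu^\nu\qquad\text{on }\mathcal A. \tag{4.11}
$$

*Step 2: $\widetilde{\mathbb P}(\mathcal A)=O(\mu^\infty)$ uniformly over $J$-tilts.* If $\mu=\lambda$, this is Lemma 4.1(ii). If $\mu<\lambda$, then $\mu$ is exceptional on $\mathcal A$. By (4.11), the process $\int k1_{J^c}\,dW$ then oscillates by more than $\mu^\nu/2$ on some grid interval of length $\mu^m$, while its bracket increases there by at most $\mu^{4\nu}$. By Lemma 2.2, it is a $\widetilde{\mathbb P}$-local martingale. The exponential inequality gives the claim.

*Step 3: Girsanov's theorem on $J$.* Define

$$
E=\Gamma\cap\{u^*\in\mathcal C,\ \|k1_J\|_2\le1,\ |\mathcal N_{s'}-\mathcal N_s|\le1\}\in\mathcal F_{s'} .
$$

Let $\hat k$ be $k1_J$, switched off when its accumulated $L^2$ norm reaches $1$. Set

$$
d\mathbb Q=\exp\Big(-\int\hat k\,dW-\tfrac12\|\hat k\|_2^2\Big)\,d\mathbb P .
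$$

The measure $\mathbb Q$ agrees with $\mathbb P$ on $\mathcal F_s$. Under it, $\dot W+\hat k$ is a white noise for the given filtration. On $E$, we have $\hat k=k1_J$ almost everywhere and $d\mathbb P/d\mathbb Q\le e^{3/2}$. By (4.5),

$$
Y:=\mathbb P(E\mid\mathcal F_s)\le e^{3/2}\,\mathbb Q(E\mid\mathcal F_s)\le e^{3/2}\,1_\Gamma\,\pi(g_s).
$$

*Step 4: conditioning on $E$.* Let $\Phi=1_E/Y$ on $\{Y>0\}$, and $\Phi=1$ elsewhere. This is the density of a $J$-tilt, and $1_E=Y\Phi$ almost surely. By (4.11), the left side of (4.10) equals

$$
\mathbb P(\mathcal A\cap E)=\widetilde{\mathbb E}[Y1_{\mathcal A}]\le\|Y\|_{L^2(\mathbb P)}\,\widetilde{\mathbb P}(\mathcal A)^{1/2}.
$$

Here we used that $Y$ has the same law under both measures. Steps 2 and 3 complete the proof. ∎

### 4.5. Sets touching a Neumann boundary

In Regimes 2 and 3, we can also take $\mathcal K=[\Lambda^{-1},T]\times[0,1]^d$. In this case extend $W$, $u$ and $\varsigma$ by even reflection, and let $\mathcal O$ protrude from $D$. Then (2.1) and the identity $\Theta=(\varsigma-\bar\sigma)\dot W$ hold everywhere. The fields $Z$, $v_\ell$ and $v_\infty$ are invariant under the reflections, as is the grid of cells.

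Choose the family $(\chi_c)$ symmetrically, and mark each cell together with its mirror images. Let the fixed cutoff depend on time only. Then $k$ is invariant, and (4.5) holds. All $L^2$ norms, martingales and changes of measure are now taken over $D$.

Lemma 3.1 holds for invariant functions $\varphi_i$, with the same proof. In Lemma 3.2, replace $\varphi_c$ by the sum of its mirror images. On $D$ this function is still supported in $c^+$, is at least $11\ell^H$ on $c$, and satisfies $\|\mathcal P\varphi_c\|_2\le C$.

With these conventions, the proofs in Sections 4.1–4.4 apply unchanged. Lemma 3.3 will be used only away from $\partial D$.

## 5. Proofs of the main results

### 5.1. Estimates at a fixed level

**Proposition 5.1.** *Suppose that Assumption 2.1 holds, and put $E_h=\{|M-a|\le h\}$ for $0<h\le1$.*

*(i) $\mathbb P(E_h)\le Ce^{-ca^2}h+Ch^2$.*

*(ii) For $s_1<s_2$, let $F$ be the event that there is a maximizer with $t\le s_1$ and another with $t\ge s_2$. Then $\mathbb P(E_h\cap F)\le C_{s_1,s_2}h^{3/2}$.*

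*(iii) For disjoint closed cubes $U_1,U_2$, let $F'$ be the event that there are maximizers $(t,x_1)$ and $(t,x_2)$ at a common time, with $x_j\in U_j$. Then $\mathbb P(E_h\cap F')\le C_{U_1,U_2}h^2$.*

*(iv) Let $K=B(z_0,r_1)$ stay away from $\partial D$, as in Section 2.1. For $0<r\le r_1$,*

$$
\mathbb P\big(E_h\cap\{\text{some maximizer lies in }B(z_0,r)\}\big)\le C_{r_1}e^{-ca^2}r^{m+d}h+C_{r_1,r}h^2 .
$$

*Proof.* By (4.8), it suffices to prove each estimate on $\mathcal A=\mathcal A_{\lambda,\mu}$ with an additional factor $\mu$, since $\sum_{\mu\le\lambda}\mu<\infty$. Any fixed power of $1/\mu$ can be absorbed by choosing $q$ large in (4.10).

We use the following consequence of (4.6). On $\mathcal A\cap E_h$, if a compact set $K'\subset K$ contains a maximizer $z$ of $u$ over $K$, then

$$
|\max_{K'}u^*-a|\le2h,\qquad u^*(z)\ge\max_{K'}u^*-2h. \tag{5.1}
$$

Indeed, $u^*(z)\ge M-h$, and $u^*\le M+h$ throughout $K$.

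(i) Let $\tau=\mu^n$. For $s\in(\tau/2)\mathbb Z$, set

$$
J=(s,s+\tau],\qquad K_s=K\cap\{s+\tau/2\le t\le s+\tau\}.
$$

The sets $K_s$ cover $K$, and at most $C/\tau$ of them are nonempty. Suppose that $\mathcal A\cap E_h$ occurs and $K_s$ contains a maximizer. By (5.1), $u^*$ belongs to

$$
\mathcal C=\{g:|\max_{K_s}g-a|\le2h\}.
$$

By (4.9), the event

$$
\Gamma_s=\big\{\sup_x|u(s,x)|\ge|a|-2\big\}
$$

also occurs, where $x$ ranges over the spatial section of $\mathcal K$. By (2.5), $\mathbb P(\Gamma_s)\le Ce^{-ca^2}$.

Take $\varphi$ equal to $1$ on $K_s$ and supported in $\{s<t<s+2\tau\}$, with $\|\mathcal P\varphi\|_2\le C\tau^{-1/2}$. Lemma 3.1 gives $\pi\le Ch\tau^{-1/2}$. Apply (4.10) and sum over $s$. For every $q$, we get

$$
\mathbb P(\mathcal A\cap E_h)\le C_q\mu^qe^{-ca^2}h. \tag{5.2}
$$

(ii) Repeat this argument for the later maximizer, with $\tau=\mu^n\wedge(s_2-s_1)$. Only slabs with $s\ge s_1$ occur. We may therefore replace $\Gamma_s$ by

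$$
\Gamma=\{|M_{K\cap\{t\le s_1\}}-a|\le h\}\in\mathcal F_s .
$$

By (i), $\mathbb P(\Gamma)\le Ch$. Hence $\|1_\Gamma\pi(g_s)\|_{L^2(\mathbb P)}\le Ch^{3/2}\tau^{-1/2}$.

(iii) Both maximizers lie in the same set $K_s$ from (i). Let $\mathcal C$ require that the maxima over $K_s\cap\{x\in U_j\}$, for $j=1,2$, both lie within $2h$ of $a$. Lemma 3.1, with two functions, gives $\pi\le C_{U_1,U_2}h^2/\tau$. Apply (4.10) with $\Gamma=\Omega$.

(iv) Let $\delta=r_1\wedge\mu^n$. If $r>\delta/16$, then $r^{m+d}\ge c_{r_1}\mu^{7n}$, and (5.2) suffices.

Otherwise, write $z_0=(t_0,x_0)$ and put

$$
s=t_0-\delta^m,\qquad J=(s,s+2\delta^m],\qquad Q=B(z_0,\delta/2),\qquad B=B(z_0,r).
$$

Then $|J|\le\mu^n$. By (5.1), on the event under consideration $u^*$ belongs to

$$
\mathcal C=\big\{g:\ |\max_Qg-a|\le2h,\ \ \max_Bg\ge\max_Qg-2h\big\}.
$$

The second condition is invariant under adding a constant on $Q$. Lemma 3.1, with $\varphi=1$ on $Q$, therefore gives

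$$
\pi(g)\le Ch\delta^{-m/2}\,\mathbb P\big(\max_BX\ge\max_QX-2h\big),\qquad X=g+Z^{(s)}.
$$

On the last event, either the maximizer of $X$ over $Q$ lies in $B(z_0,2r)$, or its suprema over $B$ and $Q\setminus B(z_0,2r)$ differ by at most $2h$. Lemma 3.3 bounds the first probability. For the second, use Lemma 3.1 with a function equal to $1$ on $B$ and supported in $B(z_0,2r)$. We obtain

$$
\pi(g_s)\le Ch\delta^{-m/2}\big((A/\delta)^Cr^{m+d}+C_rh\big),\qquad A=1+\|g_s\|_{C^{10}(B(z_0,3\delta/4))}.
$$

By (4.9), we may take $\Gamma=\Gamma_s\cap\{\|k1_{[0,s]}\|_2\le\mu^{-n}\}$. The ball $B(z_0,3\delta/4)$ lies at least $c\delta^m$ after time $s$. On $\Gamma$, the contribution of $k$ to $A$ is thus at most $C\delta^{-C}\mu^{-n}$, by the Cauchy–Schwarz inequality. By Sobolev embedding, the Gaussian contribution has $L^q(\mathbb P)$ norm at most $C_q\delta^{-C}$. A further use of Cauchy–Schwarz gives

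$$
\|1_\Gamma\pi(g_s)\|_{L^2(\mathbb P)}\le C_{r_1}\mu^{-C}h\big(e^{-ca^2}r^{m+d}+C_rh\big).
$$

Now apply (4.10). ∎

### 5.2. Bounded nondegenerate coefficients

*Proof of Theorem 1.2.* Assumption 2.1 holds at every level $a$, with $\bar\sigma=\sigma(a)$ and a single $\Lambda$. Partition a bounded interval $I$ into intervals of length $2h$, and apply Proposition 5.1(i) at their midpoints. Letting $h\to0$ gives

$$
\mathbb P(M_K\in I)\le C\int_Ie^{-ca^2}\,da .
$$

This proves (a).

The same summation in Proposition 5.1(ii) and (iii) gives $\mathbb P(F)=\mathbb P(F')=0$. If there are two distinct maximizers, then one of these events occurs, for rational $s_1,s_2$ or for rational cubes $U_1,U_2$. This proves (b). ∎

*Proof of Theorem 1.3.* Choose $r_1>0$ such that the balls $K'=B(z_0,r_1)$, for $z_0$ in a neighborhood of $S$, lie in a fixed compact subset of $\operatorname{int}K$. If $\zeta_K\in B(z_0,r)$ with $r\le r_1$, then $\zeta_K=\zeta_{K'}$ and $M_K=M_{K'}$.

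Sum Proposition 5.1(iv) over levels as above, and let $h\to0$ with $r$ fixed. This gives

$$
\mathbb P\big(\zeta_K\in B(z_0,r),\ M_K\in I\big)\le C_S\,|B(z_0,r)|\int_Ie^{-ca^2}\,da .
$$

Every open set is a countable union of small balls of this form with disjoint interiors. Outer regularity of Lebesgue measure yields the claimed density bound. ∎

*Proof of Corollary 1.4.* Put $\tilde u=0$ for $t\le1$, and

$$
\tilde u(t,x)=\delta^{-1/2}\,u\big(\delta^2(t-1),\ y_0+\delta_2/2+\delta x\big),\qquad 1\le t\le2 .
$$

This field solves an equation of the form in Assumption 2.1 on an interval of length $1/\delta$. Its coefficients vanish for $t\le1$. For $t>1$ they are

$$
\beta_0=\delta^{3/2}b(\sqrt\delta\,\tilde u),\qquad\beta_1=\delta^{1/2}f(\sqrt\delta\,\tilde u),\qquad\varsigma=\sigma(\sqrt\delta\,\tilde u).
$$

Let $a\ge1$ and $\bar\sigma=\sigma(\sqrt\delta\,a)$. Then (2.1) holds with $\Lambda$ independent of $\delta$ and $a$. For $t>1$ this follows from Hölder continuity, and for $t\le1$ from $|\tilde u-a|\ge1$.

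The rescaled rectangle lies in $[1,2]\times[-1/2,1/2]$. Its distance from the spatial boundary is at least $\operatorname{dist}(I,\{0,1\})$. By Proposition 5.1(i), the variable $M_K/\sqrt\delta$ has a density bounded by $Ce^{-ca^2}$ on $(1,\infty)$. Scaling back proves the corollary. ∎

### 5.3. Unbounded and degenerate coefficients

*Proof of Theorem 1.5.* Fix a compact interval $I\subset O$ such that $\sigma$ is $\gamma$-Hölder and nonzero on a neighborhood of $I$. Fix an integer $j>\|u_0\|_\infty$. There is a $\Lambda$ such that

$$
|\sigma(y)-\sigma(a)|\le\Lambda|y-a|^\gamma\qquad\text{for }a\in I,\ |y|\le j.
$$

Let $\tau_j=T\wedge\inf\{t:\sup_x|u(t,x)|>j\}$. For $a\in I$, set

$$
(\beta_0,\beta_1,\varsigma)=
\begin{cases}
(b(u),f(u),\sigma(u)),&t\le\tau_j,\\
(0,0,\sigma(a)),&t>\tau_j.
\end{cases}
$$

The field defined by (1.2) with these coefficients agrees with $u$ up to $\tau_j$. It satisfies Assumption 2.1 with $\bar\sigma=\sigma(a)$, uniformly in $a\in I$.

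Hence the four estimates of Proposition 5.1 hold for $u$, uniformly in $a\in I$, once each event is intersected with $\{\sup|u|\le j\}$. The summations of Section 5.2 give (a), (b) and (c) on $\{M_K\in I,\ \sup|u|\le j\}$. Let $j\to\infty$, and cover $O$ by countably many such intervals.

Finally, let $K=[0,T]\times D$ in Regimes 1–3. On $\{M_K>\max u_0\}$, the compact set of maximizers avoids $t=0$. In Regime 1 it also avoids the spatial boundary, where $u=0\le\max u_0$. It is therefore contained in all but finitely many members of a fixed increasing sequence of admissible boxes, whose interiors exhaust $\operatorname{int}K$. The assertions for these boxes give the assertions for $K$. ∎
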